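\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\alph*),leftmargin=*}
\setlist[itemize]{leftmargin=*,itemsep=1pt}
\newcommand{\fv}{\mathfrak v}\newcommand{\rv}{\mathrm v}
\newcommand{\fQ}{\mathfrak Q}\newcommand{\fq}{\mathfrak q}\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\epsilon}\newcommand{\ka}{\kappa}\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}\newcommand{\De}{\Delta}
\newcommand{\bS}{\mathbb S}\newcommand{\bL}{\mathbb L}\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bC}{\mathbb C}
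\newcommand{\bA}{\mathbf A}\newcommand{\bk}{\mathbf k}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\cv}{cv}\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The Parabolic Flow of a Lattice Bose Gas at Small Fields:\\
\Large The Critical Point and All Small Chemical Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Balaban, Feldman, Kn\"orrer and Trubowitz showed that the small field parabolic flow of a weakly interacting lattice Bose gas in three dimensions develops a potential well, provided that the chemical potential lies in a narrow window above a conjectured threshold. We remove this restriction. We construct the critical chemical potential of the flow, and we control the flow for every small complex chemical potential until the running chemical potential is of order one. The number of steps has no bound other than the size of the system, and the admitted fields grow to the inverse square root of the running coupling constant. The full effective potential develops a Mexican hat above the critical value and does not below it. Large field contributions are not treated.
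\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and the dominant part of the action}

Consider weakly interacting bosons on a three dimensional lattice at low temperature. Balaban, Feldman, Kn\"orrer and Trubowitz \cite{UV}, \cite[Appendix D]{PAR1} wrote the small field part of the partition function as an integral of $e^{\cA_0}$ over complex fields on the torus $\cX_0=(\bZ/L_{\rm tp}\bZ)\times(\bZ^3/L_{\rm sp}\bZ^3)$. The action is a function of a pair $\Psi=(\psi_*,\psi)$ of independent fields,
\begin{equation}\label{A0}
\cA_0(\Psi)=-\ip{\psi_*}{D_0\psi}+\mu_0\ip{\psi_*}{\psi}-\cV_0(\Psi)+\cR_0(\Psi)+\cE_0(\Psi).
\end{equation}
Here $D_0$ is a discrete heat operator, $\mu_0$ is the chemical potential, $\cV_0$ is a quartic interaction of size $\fv_0\ll1$, and $\cR_0,\cE_0$ are small corrections.

Their main result \cite[Theorem 1.17]{PAR1}, whose proof is completed in \cite{PAR2,BGE,POA}, describes the outcome of $n$ approximate block spin transformations with block size $L$. It assumes
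\begin{equation}\label{window}
\mu_*+\fv_0^{4/3-16\eps}\le\mu_0\le\fv_0^{8/9+\eps},\qquad
L^{(2+5\eps)n}(\mu_0-\mu_*)\le\fv_0^{5\eps},
\end{equation}
where $\mu_*=O(\fv_0)$ is the first order shift of the chemical potential. Thus $L^n\le\fv_0^{-2/3}$, and the running chemical potential stays of order at most $\fv_0^{5\eps}$. In \cite[\S1.1]{PAR1} they conjecture that a potential well forms for every chemical potential above a critical value, equal to $\mu_*$ to leading order. In this paper we construct that value and prove the conjecture for the small field flow.

We know of no earlier result on this flow outside \eqref{window}. For other rigorous work on the Bose gas see \cite{Ben,CG,LSSY}. The recent preprints \cite{OA1,OA2} establish condensation for dilute hard spheres in the continuum by probabilistic methods. They do not construct effective actions or locate a transition.

We keep the block spin operators of \cite{PAR1}, with its choice $a=1$. The integer $L$ is odd, and $L_{\rm tp},L_{\rm sp}$ are powers of $L$. Set
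\[
\bL(u_0,\mathbf u)=(L^2u_0,L\mathbf u),\qquad(\bS\phi)(u)=L^{3/2}\phi(\bL u),\qquad\cX_n=\bL^{-n}\cX_0 .
\]
Let $\La_n$ be the unit sublattice of $\cX_n$, and let $N$ be the largest $n$ for which all periods of $\La_n$ are at least $L$. On any lattice, $\int$ is the sum times the cell volume, $\ip fg=\int fg$, a star on an operator denotes the transpose, and $\partial_\nu$ is the forward difference quotient. We use
\begin{itemize}
\item the average $Q$, from $\La_n$ to $\bL\La_{n+1}$. Its profile is the $\fq$-fold convolution of the normalized indicator of an $L^2\times L\times L\times L$ block, with $\fq\ge4$ even;
\item the iterated average $Q_{n+1}=\bS QQ_n\bS^{-1}$, with $Q_0=1$. The profile of $Q_n$ is the $\fq$-fold convolution of the indicator of the unit cube in $\cX_n$;
\item the operator $\fQ_n$ on $\La_n$, given by $\fQ_0^{-1}=0$ and $\bS^{-1}\fQ_{n+1}^{-1}\bS=1+L^{-2}Q\fQ_n^{-1}Q^*$;
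\item the rescaled data $D_n=L^{2n}\bS^nD_0\bS^{-n}$, $\cV_n^{(u)}=\cV_0\circ\bS^{-n}$ and $\fv_n=\fv_0/L^n$.
\end{itemize}
Capital Greek letters $\Psi,\Phi,\Theta,\Xi,\Omega$ denote pairs of fields. A formula for an unstarred field is accompanied by one for the starred field, in which $D_n$ is replaced by $D_n^*$ throughout.

\begin{definition}[Dominant part of the action]\label{defA}
For $\la=(z,\mu,g,w)\in\bC^4\times\bC\times\bC\times\bC$ set
\begin{align*}
D_n^z&=D_n-z_0\partial_0+\textstyle\sum_{i=1}^3z_i\partial_i^*\partial_i,\\
W_n^\la(\Phi)&=\cV_n^{(u)}(\Phi)+\int_{\cX_n}\big[-\mu\,\phi_*\phi+g(\phi_*\phi)^2+w(\phi_*\phi)^3\big],\\
A_n^\la(\Psi,\Phi)&=\ip{\psi_*-Q_n\phi_*}{\fQ_n(\psi-Q_n\phi)}+\ip{\phi_*}{D_n^z\phi}+W_n^\la(\Phi).
\end{align*}
The \emph{background field} is the critical point $\Phi(\Psi)$ of $A_n^\la(\Psi,\cdot)$ that is a power series in $\Psi$ without constant term. The critical value is denoted $\bA_n^\la(\Psi)$. For $n=0$ we put $\Phi=\Psi$ and omit the first term of $A_0^\la$. Scaling acts on the parameters by $\bS\la=(z,L^2\mu,L^{-1}g,L^{-4}w)$.
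\end{definition}

For $z=w=0$ this is the action $A_n$ of \cite{PAR1}, with interaction $\cV_n^{(u)}+g\int(\phi_*\phi)^2$.

\subsection{The approximate block spin transformation}

For $n\ge1$ set
\[
S_n=(D_n+Q_n^*\fQ_nQ_n)^{-1},\qquad B_n=S_nQ_n^*\fQ_n,\qquad\De_n=\fQ_n-\fQ_nQ_nB_n,
\]
and set $B_0=1$, $\De_0=D_0$. The fluctuation covariance is $C_n=(L^{-2}Q^*Q+\De_n)^{-1}$. Let $J_n$ be its principal square root, called $D^{(n)}$ in \cite{PAR1}.

\begin{definition}[{\cite[Definition 1.6]{PAR1}}]\label{defT}
Fix $\mu$, $g$ and a radius $r_n$. For fields $\Psi$ on $\La_{n+1}$ and $\Psi'$ on $\La_n$ put
\[
\mathcal B(\Psi,\Psi')=L^{-2}\ip{\bS^{-1}\psi_*-Q\psi'_*}{\bS^{-1}\psi-Q\psi'}.
\]
Let $\Psi^\circ(\Psi)$ be the critical point of $\mathcal B(\Psi,\cdot)+\bA_n^{(0,\mu,g,0)}$. Up to a constant factor,
\[
(\bS\bT_n^{(SF)}F)(\Psi)=\Big[\prod_{x\in\La_n}\int_{|\zeta(x)|\le r_n}\frac{d^2\zeta(x)}{\pi}\Big]e^{-\mathcal B(\Psi,\Psi')}F(\Psi'),
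\]
where $\psi'=\psi^\circ+J_n\zeta$ and $\psi'_*=\psi^\circ_*+J_n^*\bar\zeta$.
\end{definition}

\subsection{Norms}

Fix a mass $m>0$. At scale $n$ we regard all sites as points of the flat torus containing $\cX_n$. Let $\tau(Y)$ be the length of a shortest tree in that torus through the finite set $Y$. Put $\fm=m$ at scale $0$ and $\fm=2m$ at all other scales.

\begin{definition}\label{defnorm}
Assign a positive weight to each field. Write a power series as a sum $f=\sum_Mf_MM$ over monomials in the field values, and let $|M|$ be the product of the weights of the factors of $M$. Set
\[
|f|_Y=\sum_M|f_M|\,|M|\,e^{\fm\tau(Y\cup\supp M)},\qquad\|f\|=\frac{|f|_\emptyset}{|\La_n|}.
\]
A \emph{field map} $A$ assigns a power series $A(u)$ to each site $u$. Its norm is $\tn A=\max_u|A(u)|_{\{u\}}$. A subscript $\ka$ on these norms indicates the weight of $\Psi$. For an operator, $\|\cdot\|$ is the $L^1$--$L^\infty$ norm of its kernel with the factor $e^{2m|u-u'|}$.
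\end{definition}

These are versions of the norms of \cite{CPC,SUB}. For translation invariant $f$, our norm is at most the norm of \cite[Definition 1.10]{PAR1} with mass $\fm$, and at least the one with mass $\fm/2$. The following rules are immediate from the subadditivity of $\tau$ on intersecting sets.
\begin{itemize}
\item If $Y\cap Y'\ne\emptyset$, then $|fg|_{Y\cup Y'}\le|f|_Y|g|_{Y'}$.
\item Substituting a field map for a field does not increase $|f|_Y$, if the norm of the map is at most the weight of the field. Telescoping gives the corresponding Lipschitz bounds.
\item If $f$ is translation invariant and homogeneous of degree $p$, then $\tn{\nabla f}_\ka\le p\|f\|_\ka/\ka$.
\end{itemize}
In the step from scale $n$ to scale $n+1$ we place $x\in\La_n$ at $\bL^{-1}x$. This divides tree lengths by at least $L$ and multiplies the normalizing factor in $\|\cdot\|$ by $L^5$.

We call $f$ \emph{symmetric} if it is invariant under lattice translations, spatial reflections and $(\psi_*,\psi)\mapsto(e^{-it}\psi_*,e^{it}\psi)$. Its parts of degree $2$, $4$ and $6$ are written $f^{[2]},f^{[4]},f^{[6]}$. The symbol $f^{[8]}$ stands for \emph{all} terms of degree at least $8$, and $f^{[\ge4]}=f^{[4]}+f^{[6]}+f^{[8]}$.

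\subsection{The starting point}\label{start}

We make the assumptions of \cite[\S1.5]{PAR1}, except for the one on $\mu_0$. With $\ka_0=\fv_0^{-1/3+\eps}$, they give the following.
\begin{itemize}
\item $D_0=1-e^{-h_0}-e^{-h_0}\partial_0$. Here $h_0$ periodizes $\nabla^*\mathbf H\nabla$, where $\mathbf H$ is real, strictly positive, exponentially decaying, and invariant under translations and reflections.
\item $\cV_0=\frac12\int V_0(x_1,\dots,x_4)\psi_*(x_1)\psi(x_2)\psi_*(x_3)\psi(x_4)$ is symmetric. Its kernel periodizes a kernel $\mathbf V_0$ whose norm with mass $2m$ is $\fv_0/2$. We write $\rv_0=\int V_0(0,x_2,x_3,x_4)$ and $\rv_n=\rv_0/L^n$.
\item $\cR_0=\cR_0^{[2]}+\cR_0^{[6]}$ is symmetric, and $\cR_0^{[2]}$ vanishes on constant fields. Also $\|\cR_0^{[2]}\|_1\le C\fv_0^{1-4\eps}$ and $\|\cR_0^{[6]}\|_1\le\fv_0^{2-\eps}$.
\item $\cE_0=\cE_0^{[8]}$ is symmetric and $\|\cE_0\|_{\ka_0}\le\fv_0^\eps$.
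\end{itemize}
As in \cite{PAR1}, $m$ is small enough for the operator bounds of \cite{POA} to apply, and
\[
\mu_*=2\sum_{x_1,x_2,x_3}\mathbf V_0(0,x_1,x_2,x_3)\,\mathbf D_0^{-1}(x_3,0),
\]
where $\mathbf D_0$ is $D_0$ without spatial periodization. The data above are held fixed, while $\mu_0$ varies in $\bC$.

\subsection{The main results}

\begin{definition}\label{defweights}
Let $c>0$, $\eta_0=\frac78-\frac\eps4$ and $\eta_0\le\eta\le\frac32-\eps$.
\begin{enumerate}
\item Set $\ka_n=\min\{L^{\eta n}\ka_0,\ c\,\fv_n^{-1/2}\}$ and $\beta_n=\fv_n\ka_n^2\le c^2$.
\item Radii $r_n$, independent of $\mu_0$, are \emph{admissible} if
\[
\tfrac14\fv_0^{-\eps/2}\le r_n\le c\ka_n\qquad\text{and}\qquad r_n\ge\fv_0^{1/4}\ka_n .
\]
The last inequality is not required when $\eta=\eta_0$ and $L^n\le\fv_0^{-2/3}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Choose, in this order, $\eps$ small, $L$ large, $c$ small and $\fv_0$ small, all independently of the volume. Fix $\eta$ and admissible radii. There is a number $\mu_c$ with the following property. Let $\mu_0\in\bC$ and $0\le n\le N$ obey
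\[
L^{2n}|\mu_0-\mu_c|\le c .
\]
Then there are parameters $\la_j=(z^{(j)},\mu_j,g_j,w_j)$ for $j\le n$, with $g_0=0$, a constant $\mathcal Z_n$ and a symmetric power series $\cP_n$, all analytic in $\mu_0$, such that
\[
F_n:=(\bS\bT^{(SF)}_{n-1})\circ\dots\circ(\bS\bT_0^{(SF)})\,e^{\cA_0}
=\frac1{\mathcal Z_n}\exp\big\{-\bA_n^{\la_n}+\cP_n\big\}
\]
for all fields with $|\psi_*(x)|,|\psi(x)|\le\ka_n$. Here $\bT_j^{(SF)}$ is formed with $\mu_j$, $g_j$ and $r_j$. Moreover:
\begin{enumerate}
\item $\big|\mu_n-L^{2n}(\mu_0-\mu_c)\big|\le\fv_0^{1-\eps}\big(L^{-n}+L^{2n}|\mu_0-\mu_c|\big)$.
\item $|z^{(n)}|\le\fv_0^{1-5\eps}$, \ $|g_n|\le\fv_0^{5/3-3\eps}L^{-n}$, \ $|w_n|\le\fv_0^{2-2\eps}L^{-4n}+\fv_0^{3-\eps}L^{-3n}$.
\item On constant fields $\cP_n$ has no terms of degree less than $8$, and
\[
\|\cP_n\|_{\ka_n}\le2\fv_0^{1/3-3\eps}L^{-\eps n}\,\fv_n\ka_n^4 .
\]
If $\eta=\eta_0$, then also $\|\cP_n\|_{\ka_n}\le2\fv_0^\eps L^{-\eps n}+K_0\beta_n\le1$, with $K_0=K_0(\eps,L)$.
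\item If the kernels of $\cV_0,\cR_0,\cE_0$ are real, then so is $\mu_c$. If $L^N\ge\fv_0^{-1/2}$, then $|\mu_c-\mu_*|\le\fv_0^{4/3-4\eps}$.
\end{enumerate}
\end{theorem}

The next statement is about the whole effective action, including $\cP_n$. Its two hypotheses on the data hold for the Bose gas \cite[Proposition D.1]{PAR1}.

\begin{corollary}[The potential well]\label{well}
Assume that the kernels are real and that $\rv_0\ge b\,\fv_0$ for a fixed $b>0$, on which the smallness of $\fv_0$ may depend. Take $\eta=\frac32-\eps$ and $c_1=bc^2/8$. Let $\mu_0$ be real, with
\[
c_1L^{-2N}\le|\mu_0-\mu_c|\le\fv_0^{1/3+3\eps},
\]
and let $n$ be the largest integer with $L^{2n}|\mu_0-\mu_c|\le c_1$. For a constant field with $|\psi|^2=\rho$ put
\[
\cW(\rho)=-|\La_n|^{-1}\log\big[F_n(\bar\psi,\psi)/F_n(0,0)\big].
\]
Then $\cW$ is strictly convex on $[0,\ka_n^2/2]$.
\begin{enumerate}
\item If $\mu_0<\mu_c$, it is strictly increasing there.
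\item If $\mu_0>\mu_c$, it has an interior minimum at
\[
\rho=L^{3n}\,\frac{\mu_0-\mu_c}{\rv_0}\,\big(1+O(\fv_0^{1/4})\big).
\]
The depth of the well is at least $\frac14\rv_n\rho^2$, which is of order $L^n/\rv_0$.
\end{enumerate}
\end{corollary}

\begin{remark}[Comparison with \cite{PAR1}]
Take $\eta=\eta_0$. The radii $r_n=\frac14\fv_{n+1}^{-\eps/2}$ of \cite{PAR1} are admissible at every step taken there, so Theorem \ref{main} applies to the same transformations. In the range \eqref{window}, parts (a), (b) and (d) imply the bounds of \cite[Theorem 1.17]{PAR1} on the chemical potential and the interaction.

The unspecified polynomial $\cR_n$ of that theorem is replaced by the five local couplings $z,w$ inside $A_n$. The weight $\ka(n)$ used there obeys $\ka(n)\le\ka_n$ and $\fv_n\ka(n)^2\le\fv_0^{3\eps/2}$ \cite[Lemma C.1]{PAR1}. Since $\cP_n(0)=0$, part (c) gives $\|\cP_n\|_{\ka(n)}\le\fv_0^\eps$ for $n\ge1$. This is the bound of \cite{PAR1} on its remainder, now without a separate, smaller weight for gradients.
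\end{remark}

\begin{remark}[The scope of the result]\
\begin{enumerate}
\item At $\mu_0=\mu_c$ the flow runs for all $n\le N$. At any fixed weight, the nonquadratic part of $\log F_n$ is then $O(L^{-n})$. The number $\mu_c$ depends on the data, the radii and the volume. In a finite volume it is significant only up to $O(L^{-2N})$.
\item Up to constants, neither $|\mu_n|\lesssim1$ nor $\ka_n\lesssim\fv_n^{-1/2}$ can be relaxed in an expansion about zero field. For constant fields and $g=w=0$, the ratio $s=\phi/\psi$ solves
\begin{equation}\label{cubic}
(a_n-\mu)s+\rv_n\psi_*\psi\,s^3=a_n,\qquad a_n=\tfrac{1-L^{-2}}{1-L^{-2n}} .
\end{equation}
The solution is singular at $\mu=a_n$, and it branches at $\rv_n\psi_*\psi=-4(a_n-\mu)^3/27a_n^2$.
\item The exponent $1/3$ in Corollary \ref{well} is also natural. For $\mu_0>\rv_0\ka_0^2\approx\fv_0^{1/3+2\eps}$, the well of the initial action lies outside the domain on which $\cA_0$ is given.
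\item We do not prove that the approximate transformations are close to the exact ones. That is the large field problem discussed in \cite{PARL}, and it is not solved here. In particular we do not prove condensation for the lattice gas.
\end{enumerate}
\end{remark}

\subsection{Outline}

The family $\bA_n^\la$ is exactly invariant under the stationary phase part of a step. We adjust its seven parameters after each step, so that the remainder contracts. Including $z$ among them is what allows arbitrarily many steps. Background fields and their composition rule are due to \cite{PAR1,BlockSpin}. Running field strengths and the tuning of an unstable parameter through nested sets are classical; see \cite{BS,GK}.
\begin{itemize}
\item \S\ref{secops} collects the operator bounds.
\item \S\ref{secbg} constructs $\bA_n^\la$ and the renormalization of $\la$.
\item \S\ref{secstep} performs one step. Its fluctuation integral has a perturbation that is small only relative to $|\zeta|^2$, not in absolute size. This is what allows $\mu_n$ to reach order one.
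\item \S\ref{secflow} proves Theorem \ref{main} and Corollary \ref{well}.
\item Appendix \ref{appce} contains the cluster expansion used in \S\ref{secstep}.
\end{itemize}
Constants named $C,\Gamma,\gamma,\delta_j$ depend only on $h_0$, $m$ and $\fq$. Constants named $K$ may also depend on $\eps$ and $L$. None depends on $c$, $\fv_0$, $n$ or the volume. The values of $C$ and $K$ may change from line to line.

\section{Operators}\label{secops}

We quote the following from \cite{POA}; see also \cite[Theorem 1.13]{PAR1} and \cite[\S5]{PAR2}. The operators do not involve $\fv_0$ or $\mu_0$, so the range of $n$ is unrestricted.

\begin{proposition}\label{POA}
For $L$ large, $S_n$, $C_n$ and $J_n$ exist, and
\[
\|\fQ_n\|,\ \|S_n\|\le\Gamma\quad(n\ge1),\qquad\|\bS J_n\bS^{-1}\|\le\Gamma L^9\quad(n\ge0).
\]
\end{proposition}

It follows that $C_n=J_n^2$ and $J_n^{-1}=J_nC_n^{-1}$ have norm at most $K$ at scale $n+1$. As $J_n$ is a contour integral of the resolvent of $C_n$, it has a real kernel and shares the lattice symmetries of $C_n$.

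We also use some elementary facts. The operators $Q,Q^*,Q_n,Q_n^*$ fix constants and $\fQ_n1=a_n$. Hence $B_n1=1$ and $\De_n1=0$. The operators $Q_n$ and $\fQ_n^{-1}$ have norm at most $C$. For a multi-index $\alpha$, let $[\alpha]=2\alpha_0+\alpha_1+\alpha_2+\alpha_3$. A difference quotient of the indicator of an interval is a difference of two point masses. Since $\fq\ge4$, we get, for $|\alpha|\le2$,
\begin{equation}\label{spline}
\|\partial^\alpha Q_n^*\|,\ \|Q_n\partial^\alpha\|\le C,\qquad\tn{\partial^\alpha Q^*\bS^{-1}}_1\le CL^{-3/2-[\alpha]} .
\end{equation}

For a convolution operator $(A\psi)(x)=\sum_yA(y)\psi(x+y)$ on $\La_n$, represent each $y$ by its shortest lift to $\bZ^4$ and set
\[
\sigma_0(A)=\sum_yA(y)\,y_0,\qquad\sigma_i(A)=\sum_yA(y)\,y_i^2\quad(i=1,2,3).
\]
Let $S_n^z,B_n^z,\De_n^z$ be defined as $S_n,B_n,\De_n$ are, with $D_n^z$ in place of $D_n$.

\begin{lemma}\label{lemSz}
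There is $\delta_0>0$ such that the following hold for $|z|\le\delta_0$ and $n\le N$.
\begin{enumerate}
\item For $n\ge1$, $S_n^z$ exists, is analytic in $z$, and obeys $\|S_n^z\|\le C$.
\item $\sigma_0(\De_n^z)=\sigma_0(\De_n)-z_0$ and $\sigma_i(\De_n^z)=\sigma_i(\De_n)-2z_i$, up to errors of size $Ce^{-mL/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T=1+\partial_0$ be the time shift on $\cX_0$. In spatial momentum space $D_0^z=p(\bk)-q(\bk)T$, where
\[
p=1+z_0+\textstyle\sum_iz_i(2-2\cos k_i),\qquad q=e^{-\hat h_0(\bk)}+z_0 .
\]
Near $\bk=0$, $\log(p/q)$ is a quadratic form close to a positive definite one, plus $O(|\bk|^3)$. Away from $0$, $|q/p|$ is at most a constant less than one. So, for ${\rm Re}\,\bk\in[-\pi,\pi]^3$ and for $|z|$, $|{\rm Im}\,\bk|$ and $M'\ge0$ small,
\begin{equation}\label{heat}
|q/(p+M')|\le\exp\big\{-\gamma|{\rm Re}\,\bk|^2-\gamma M'+C|{\rm Im}\,\bk|^2\big\}.
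\end{equation}
Take $M'=ML^{-2n}$ and expand $(D_0^z+M')^{-1}=\sum_{t\ge0}(p+M')^{-1-t}q^tT^t$ on $\bZ^4$. Shift the $\bk$ contour by $s=s_0(t+1)^{-1/2}+2mL^{-n}$, with $s_0$ a small constant. The kernel at time lag $t$ and displacement $\mathbf x$ is then at most
\[
C(t+1)^{-3/2}\exp\{-\gamma M't+Cs^2t-s|\mathbf x|\}.
\]
Multiply by $\exp\{2m(tL^{-2n}+|\mathbf x|L^{-n})\}$ and sum. If $M$ is a large constant, the result is at most $CL^{2n}$. After periodization and scaling, $G^z=(D_n^z+M)^{-1}$ therefore obeys $\|G^z\|\le C$. By Cauchy's estimate, $\|G^z-G^0\|\le C|z|$.

With $P=Q_n^*\fQ_nQ_n$ we have $D_n^z+P=[1-(M-P)G^z](D_n^z+M)$. At $z=0$ the bracket has the bounded inverse $1+(M-P)S_n$. A Neumann series finishes the proof.

(b) The case $n=0$ is clear. Let $n\ge1$. From $D_n^zB_n^z=Q_n^*\De_n^z$ we get, for nonzero momenta $k$,
\[
\hat\De_n^z(k)^{-1}=\hat\fQ_n(k)^{-1}+\sum_\ell\frac{u(k+\ell)^2}{\hat D_n^z(k+\ell)} .
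\]
Here $u$ is the transform of the profile of $Q_n$, and $\ell$ runs over $2\pi\bZ^4$ modulo the periods of $\hat D_n^z$. This formula does not depend on the torus. So the kernel of $\De_n^z$ periodizes a kernel on $\bZ^4$ with this symbol, which obeys the same exponential bound by (a). The moments $\sigma_\nu$ of the two kernels differ by at most $Ce^{-mL/2}$.

By \eqref{heat}, the terms with $\ell\ne0$ are bounded near $k=0$. Also $u(k)=1+O(|k|^2)$ and $\hat D_n^z(k)=O(|k_0|+|\bk|^2)$. Hence $\hat\De_n^z-\hat D_n^z=O(k_0^2+|k|^3)$. So $\De_n^z$ and $D_n^z$ have the same moments $\sigma_\nu$ in infinite volume, and those of $D_n^z-D_n$ are $-z_0$ and $-2z_i$.
\end{proof}

\begin{lemma}\label{lemH}
Set $H_n=L^{-2}C_nQ^*\bS^{-1}$.
\begin{enumerate}
\item If $\Psi'=H_n\Psi+\Xi$, then $\mathcal B(\Psi,\Psi')+\ip{\psi'_*}{\De_n\psi'}=\ip{\psi_*}{\De_{n+1}\psi}+\ip{\xi_*}{C_n^{-1}\xi}$.
\item $L^2\bS^{-1}S_{n+1}\bS$ equals $S_n+B_nC_n\fQ_nQ_nS_n$ for $n\ge1$, and equals $C_0$ for $n=0$.
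\item $H_n1=L^{-3/2}$, and $\tn{\partial^\alpha H_n}_1\le CL^{-3/2-[\alpha]}$ for $|\alpha|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\ge1$, and consider the quadratic form
\[
\mathcal B(\Psi,\Psi')+\ip{\psi'_*-Q_n\phi_*}{\fQ_n(\psi'-Q_n\phi)}+\ip{\phi_*}{D_n\phi}.
\]
Eliminating $\Phi$ gives the left side of (a). If we eliminate $\Psi'$ instead, the critical point is
\[
\psi'=Q_n\phi+L^{-2}\fQ_n^{-1}Q^*\bS^{-1}\fQ_{n+1}(\psi-Q_{n+1}\bS\phi).
\]
By the recursion for $\fQ_n$, the first two terms then become
\begin{equation}\label{elim}
\ip{\psi_*-Q_{n+1}\bS\phi_*}{\fQ_{n+1}(\psi-Q_{n+1}\bS\phi)} .
\end{equation}
Comparing the two orders of elimination gives (a). It gives (b) as well, since both sides are the $\phi$--$\phi$ block of the inverse of the form. It also gives
\begin{equation}\label{Hform}
H_n=Q_n\bS^{-1}B_{n+1}+L^{-2}\fQ_n^{-1}Q^*\bS^{-1}\De_{n+1}.
\end{equation}
For $n=0$ the same conclusions hold directly, with $\Phi=\Psi'$.

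For (c), differentiate $D_{n+1}B_{n+1}=Q_{n+1}^*\De_{n+1}$. Dropping the index $n+1$, we find
\[
\partial^\alpha B=S\big[(\partial^\alpha Q^*)\De+Q^*\fQ\,(Q\partial^\alpha)B\big].
\]
So $\|\partial^\alpha B_{n+1}\|\le C$ by \eqref{spline}. A unit difference commutes with $Q_n$ and $\fQ_n^{-1}$, and it is an average of translates of difference quotients on $\cX_n$. Also $\partial^\alpha\bS^{-1}=L^{-[\alpha]}\bS^{-1}\partial^\alpha$. Now use \eqref{Hform} and \eqref{spline}.
\end{proof}

\section{The Background Field and the Choice of Parameters}\label{secbg}

\begin{lemma}[Critical points]\label{lemcrit}
Let $U$ be symmetric with $U(0)=0$, let $G$ be an invertible operator, and let $H$ be a linear field map with $\tn H\le\ka/8$. Assume that $\|G\|\,\|U\|_\ka/\ka^2$ is less than a small absolute constant. Then
\[
\Xi\mapsto\ip{\xi_*}{G^{-1}\xi}+U(H\Psi+\Xi)
\]
has a unique critical point $\Xi_U$ among formal power series in $\Psi$ without constant term.
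\begin{enumerate}
\item The linear part of $\Xi_U$ has norm at most $C\|G\|\,\|U^{[2]}\|_\ka/\ka$. The rest has degree at least three and norm at most $C\|G\|\,\|U^{[\ge4]}\|_\ka/\ka$. If $U'$ also obeys the hypotheses, then $\tn{\Xi_U-\Xi_{U'}}\le C\|G\|\,\|U-U'\|_\ka/\ka$.
\item The critical value $\cv(U)$ obeys $\frac d{dt}\cv(U_t)=\dot U_t(H\Psi+\Xi_{U_t})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation is $\xi=-G\nabla_*U(H\Psi+\Xi)$, together with its starred partner. On field maps of norm at most $\ka/4$, the map $\nabla U$ is bounded by $C\|U\|_\ka/\ka$ and has Lipschitz constant $C\|U\|_\ka/\ka^2$. So the right side is a contraction of the ball $\tn\Xi\le\ka/8$. The coefficients of any formal solution are determined degree by degree, and those of even degree vanish. Separating degree one from the higher degrees gives the first two bounds in (a), and the contraction property gives the third. Part (b) holds because $\Xi_{U_t}$ is critical.
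\end{proof}

For the rest of this section fix $n\le N$, and write $\ka=\ka_n$ and $\beta=\beta_n$. Decreasing $\delta_0$ if necessary, set
\[
\cL_n=\big\{\la:\ |z|,|\mu|\le\delta_0,\ \ |g|\le\fv_n,\ \ |w|\ka^2\le\fv_n\big\}.
\]
For two parameter values $\la,\la'$ put
\[
d_2=(|z-z'|+|\mu-\mu'|)\ka^2,\quad d_4=|g-g'|\ka^4,\quad d_6=|w-w'|\ka^6,\quad d_8=0 .
\]

\begin{definition}\label{defnormalized}
Let $f$ be symmetric with $f(0)=0$. Define numbers $\ell_{2k}(f)$ by
\[
f(\Psi)=|\La_n|\sum_{k\ge1}\ell_{2k}(f)\,(\psi_*\psi)^k\qquad\text{for constant }\Psi .
\]
If $f^{[2]}=\ip{\psi_*}{A\psi}$, put $\sigma_\nu(f)=\sigma_\nu(A)$. We call $f$ \emph{normalized} if $\ell_2,\ell_4,\ell_6$ and $\sigma_0,\dots,\sigma_3$ all vanish on $f$.
\end{definition}

Clearly $|\ell_p(f)|\le\|f^{[p]}\|_1$ for $p\le6$, and $|\sigma_\nu(f)|\le C\|f^{[2]}\|_1$.

\begin{lemma}\label{lemA}
For $\la\in\cL_n$, $\bA_n^\la$ is well defined, symmetric and analytic in $\la$.
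\begin{enumerate}
\item We have $\|\bA_n^{\la[2]}-\ip{\psi_*}{\De_n^z\psi}\|_1\le C|\mu|$ and $\|\bA_n^{\la[\ge4]}\|_\ka\le C\beta\ka^2$. At $\la=0$,
\[
\|\bA_n^{0[\ge4]}-\cV_n^{(u)}\circ B_n\|_\ka\le C\beta^2\ka^2 .
\]
\item For $\la,\la'\in\frac12\cL_n$ and $p\in\{2,4,6,8\}$,
\[
\|(\bA_n^{\la'}-\bA_n^\la)^{[p]}\|_\ka\le Cd_p+C\beta\sum_{k<p}d_k .
\]
\item Put $\alpha=a_n/(a_n-\mu)$ and $\tilde g=\frac12\rv_n+g$, with $a_0=\infty$. On $\bA_n^\la$,
\[
\ell_2=-\alpha\mu,\qquad\ell_4=\alpha^4\tilde g,\qquad\ell_6=\alpha^6\big(w-4\tilde g^2/(a_n-\mu)\big).
\]
\item (Composition rule.) If $n<N$ and $\bS\la\in\cL_{n+1}$, the critical value of $\mathcal B(\Psi,\cdot)+\bA_n^\la$, as a formal power series, is $\bA_{n+1}^{\bS\la}(\Psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(c) are immediate for $n=0$. For $n\ge1$ substitute $\Phi=B_n^z\Psi+\Xi$, which gives
\[
A_n^\la=\ip{\psi_*}{\De_n^z\psi}+\ip{\xi_*}{(S_n^z)^{-1}\xi}+W_n^\la(B_n^z\Psi+\Xi).
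\]
At any weight $C\ka$, the quadratic part of $W_n^\la$ has norm $O(|\mu|\ka^2)$ and the rest has norm $O(\beta\ka^2)$. So Lemma \ref{lemcrit} applies. The background field is a linear map of norm at most $C\ka$ plus higher terms of norm at most $C\beta\ka$.

(a) Integrate Lemma \ref{lemcrit}.b along $tW_n^\la$, $0\le t\le1$.

(b) For $z$ and $\mu$, use (a) and Cauchy's estimate. The derivatives with respect to $g$ and $w$ are $\int(\phi_*\phi)^2$ and $\int(\phi_*\phi)^3$, evaluated on the background field. These start in degrees $4$ and $6$, and their higher terms carry an additional factor $C\beta$.

(c) For constant $\Psi$ the fixed point iteration preserves constant fields. So $\bA_n^\la/|\La_n|$ is the critical value of
\[
a_n(\psi_*-\phi_*)(\psi-\phi)-\mu\phi_*\phi+\tilde g(\phi_*\phi)^2+w(\phi_*\phi)^3 .
\]
Expand it about $\Phi=\alpha\Psi$.

(d) The critical point in $\Psi'$, together with its background field $\Phi$, is a joint critical point of $\mathcal B(\Psi,\Psi')+A_n^\la(\Psi',\Phi)$. By \eqref{elim}, eliminating $\Psi'$ first turns this function into $A_{n+1}^{\bS\la}(\Psi,\bS\Phi)$. The formal critical point of the latter is unique.
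\end{proof}

\begin{lemma}[Renormalization]\label{lemren}
There is $\delta_1>0$ with the following property. Let $\la\in\delta_1\cL_n$, and let $f$ be symmetric with $f(0)=0$ and $\|f\|_\ka\le\delta_1\beta\ka^2$. Then there is $\la'\in\frac12\cL_n$, analytic in $\la$ and $f$, such that
\[
-\bA_n^\la+f=-\bA_n^{\la'}+f'\qquad\text{with $f'$ normalized.}
\]
With $y_p=\|f^{[p]}\|_\ka$, we have
\begin{gather*}
\|f'^{[p]}\|_\ka\le Cy_p+C\beta\sum_{k<p}y_k,\qquad|z'-z|\le Cy_2/\ka^2,\\
|\mu'-\mu|\ka^2+d_4+d_6\le C\sum_{p=2,4,6}|\ell_p(f)|\ka^p .
\end{gather*}
\end{lemma}

\begin{proof}
We need the seven functionals of Definition \ref{defnormalized} to agree on $\bA_n^{\la'}$ and $\bA_n^\la-f$. By Lemma \ref{lemA}.c, the equations for $\ell_2,\ell_4,\ell_6$ do not involve $z$, and can be solved in turn for $\mu',g',w'$. They give
\begin{gather*}
|\mu'-\mu|\le C|\ell_2(f)|,\qquad d_4\le C|\ell_4(f)|\ka^4+C\beta\ka^2|\mu'-\mu|,\\
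d_6\le C|\ell_6(f)|\ka^6+C\beta\big(d_4+\ka^2|\mu'-\mu|\big).
\end{gather*}
By Lemmas \ref{lemSz}.b and \ref{lemA}.a, the map $z\mapsto(\sigma_\nu(\bA_n^\la))_\nu$ differs from an affine map with slopes $-1,-2,-2,-2$ by at most $C(|\mu|+e^{-mL/2})$ on $|z|\le\delta_0$. By Cauchy's estimate the same holds for its derivative on $|z|\le\delta_0/2$. Its derivative with respect to $\mu$ is bounded. So a contraction solves the remaining four equations, with $|z'-z|\le C\|f^{[2]}\|_1$.

Altogether $d_p\le Cy_p+C\beta\sum_{k<p}y_k$. Now apply Lemma \ref{lemA}.b to $f'=f+\bA_n^{\la'}-\bA_n^\la$.
\end{proof}

\section{One Block Spin Transformation}\label{secstep}

Fix $n<N$. We drop the index $n$ from $\ka,\beta,r,H,J$, and write $\bar\ka=\ka_{n+1}=\vartheta\ka$. Then
\[
L^{1/2}\le\vartheta\le L^\eta,\qquad\beta_{n+1}=L^{-1}\vartheta^2\beta\ge\beta .
\]
Let $\cP$ be normalized, and put $x_p=\|\cP^{[p]}\|_\ka$ and $x=\sum_px_p$. Assume that
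\begin{equation}\label{hyp}
\begin{gathered}
|\mu|\le3c,\qquad|z|\le c,\qquad|g|+|w|\ka^2\le c\,\fv_n,\qquad x\le c\beta\ka^2,\\
|z|\ka+|w|\ka^5+x/\ka\le cr .
\end{gathered}
\end{equation}
Set $(\gamma_2,\gamma_4,\gamma_6,\gamma_8)=(2,3,6,7)$. The result of this section is

\begin{proposition}\label{step}
Form $\bT_n^{(SF)}$ with $\mu,g,r$. On the polydisc of radius $\bar\ka$,
\[
\bS\bT_n^{(SF)}\exp\{-\bA_n^\la+\cP\}={\rm const}\cdot\exp\{-\bA_{n+1}^{\la^+}+\cP^+\}.
\]
The constant is nonzero, $\cP^+$ is normalized, and the output is analytic in the input. With $x_p^+=\|\cP^{+[p]}\|_{\bar\ka}$,
\begin{gather}
x_p^+\le L^{\eps/2-\gamma_p}\vartheta^p\,x_p+K\beta\Big(1+\sum_{k<p}x_k\Big),\label{recx}\\
|z^+-z|\le K(x_2/\ka^2+\fv_n),\label{recz}\\
|\mu^+-L^2\mu|+\ka^2|g^+-L^{-1}g|+\ka^4|w^+-L^{-4}w|\le K\fv_n .\label{recmu}
\end{gather}
\end{proposition}

\subsection{The contribution of the critical field}

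\begin{lemma}\label{lemcontr}
For $p=2,4,6,8$ we have $\|\cP^{[p]}\circ H\|_{\bar\ka}\le CL^{-\gamma_p}\vartheta^px_p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemH}.c, a term of degree $k$ acquires at most the factor $L^5(CL^{-3/2}\vartheta)^k$. Since $CL^{-3/2}\vartheta\le CL^{-\eps}\le1$, this proves the case $p=8$.

For the other cases we use the discrete Taylor formula. For $s=2$ or $4$,
\[
\psi(x+y)=\sum_{[\alpha]<s}\binom y\alpha\partial^\alpha\psi(x)+\text{remainder}.
\]
The remainder is a linear combination of values $\partial^\alpha\psi(x')$ with $[\alpha]=s$ and $|x'-x|\le C(1+|y|)$. Its coefficients have total size at most $C(1+|y|)^4$. This follows by expanding in one coordinate at a time, because each $\alpha$ with $[\alpha]\ge s$ dominates one with $[\alpha]=s$. At scale $n+1$, moving the points costs a factor $e^{C(1+|y|)/L}$. For large $L$, this factor and the polynomial in $|y|$ are absorbed by the tree weight in $x_p$.

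\emph{Case $p=4,6$.} Expand all fields about the site of the first one, with $s=2$. The terms without derivatives sum to zero because $\ell_p(\cP)=0$. The terms with a single spatial derivative sum to zero by reflection invariance. Every other term has derivatives of total parabolic order at least two, and at most two derivatives on each field. Lemma \ref{lemH}.c gives the factor $CL^{5-3p/2-2}\vartheta^p$.

\emph{Case $p=2$.} Take $s=4$. The coefficient of $\psi_*\partial^\alpha\psi$, for $[\alpha]<4$, is a combination of moments of the kernel against monomials $y^{\alpha'}$ with $[\alpha']<4$. These monomials are $1$, $y_0$, $y_i^2$, and monomials that are odd in some $y_i$ with $i\ge1$. So all these moments vanish. In the remainder, sum by parts so that each field carries at most two derivatives. This gives the factor $CL^{5-3-4}\vartheta^2$.
\end{proof}

For $0\le t\le1$ put
\[
U_t=\bA_n^\la-t\cP-\ip{\psi_*}{\De_n\psi},\qquad U^\circ=\bA_n^{(0,\mu,g,0)}-\ip{\psi_*}{\De_n\psi}.
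\]
By Lemma \ref{lemA} and \eqref{hyp}, each of these functions $U$ obeys
\begin{equation}\label{Ubound}
\|U^{[2]}\|_1\le Cc,\qquad\|U^{[\ge4]}\|_\ka\le C\beta\ka^2 .
\end{equation}
Also $\tn H_{\bar\ka}\le\ka/8$. So Lemma \ref{lemcrit} applies with $G=C_n$. By Lemmas \ref{lemH}.a and \ref{lemA}.d,
\begin{equation}\label{comp}
\Psi^\circ=H\Psi+\Xi_{U^\circ},\qquad\ip{\psi_*}{\De_{n+1}\psi}+\cv(U_0)=\bA_{n+1}^{\bS\la}.
\end{equation}

\begin{lemma}\label{lemclass}
The function $\cP'=\cv(U_0)-\cv(U_1)$ obeys $\ell_2(\cP')=\ell_4(\cP')=\ell_6(\cP')=0$ and
\[
\|\cP'^{[p]}\|_{\bar\ka}\le CL^{-\gamma_p}\vartheta^px_p+K\beta\sum_{k<p}x_k .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lemcrit}.b, $\cP'=\int_0^1\cP(H\Psi+\Xi_{U_t})\,dt$. The maps $H$, $C_n$ and $\nabla U_t$ preserve constant fields. So $H\Psi+\Xi_{U_t}$ is constant when $\Psi$ is, and the first claim follows.

The linear part of $\Xi_{U_t}$ has norm at most $Kc\ka$, and the rest has norm at most $K\beta\ka$. Hence inserting $\Xi_{U_t}$ changes $\cP^{[p]}\circ H$ by at most $Kcx_p$. For small $c$ this is less than $L^{-\gamma_p}\vartheta^px_p$. A part $\cP^{[k]}$ with $k<p$ contributes to $\cP'^{[p]}$ only through terms that contain the nonlinear part of $\Xi_{U_t}$. These are at most $K\beta x_k$. Now apply Lemma \ref{lemcontr}.
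\end{proof}

\subsection{The fluctuation integral}

The integral in Definition \ref{defT} is centered at $\Psi^\circ$, which is not the critical point of the full exponent. We expand about the true critical point. Put
\[
b=J^{-1}(\xi_{U_1}-\xi_{U^\circ}),\qquad\omega=\zeta-b,\qquad\omega_*=\bar\zeta-b_*,
\]
where $b_*$ is defined like $b$, with $J^*$. Then $\Psi'=H\Psi+\Xi_{U_1}+J\Omega$. By Lemmas \ref{lemcrit}.a and \ref{lemA}.b and the last inequality in \eqref{hyp},
\[
\tn b,\ \tn{b_*}\le K\|U_1-U^\circ\|_\ka/\ka\le Kcr\le r/10 .
\]
By Lemma \ref{lemH}.a and \eqref{comp}, the exponent of the integrand is
\begin{equation}\label{expo}
-\bA_{n+1}^{\bS\la}(\Psi)+\cP'(\Psi)-\ip{\omega_*}{\omega}-f_0(\Omega)-f_1(\Psi,\Omega).
\end{equation}
Here $f_0=U_1^{[2]}(J\Omega)$, and $f_1$ is the part of $U_1^{[\ge4]}(H\Psi+\Xi_{U_1}+J\Omega)$ of degree at least two in $\Omega$.

Give $\Psi$ the weight $\bar\ka$ and give $\Omega$ the weight $R=\ka/(8\Gamma L^9)$. Since $r\le c\ka$, we have $R\ge200r$. With $\delta=\|U_1^{[2]}\|_1\le Cc$, the bounds \eqref{Ubound} give
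\[
\|f_0\|\le K\delta R^2,\qquad\|f_1\|\le K\beta R^2 .
\]
Let $E^0$ be the expectation for independent complex Gaussians conditioned on $|\omega(x)|\le r$, with $\omega_*=\bar\omega$.

\begin{lemma}\label{lemfl}
The integral of $\exp\{-\ip{\omega_*}\omega-f_0-f_1\}$ over $|\zeta(x)|\le r$ is a nonzero constant times $e^{\cG(\Psi)}$. Here $\cG$ is symmetric, $\cG(0)=0$, and $\|\cG\|\le K\beta$. Apart from its constant term, $\cG+E^0f_1$ has norm at most $K\beta(\beta+\delta)$.
\end{lemma}

\begin{proof}
Consider the single site integrals
\[
I_{jk}(b_*,b)=\int_{|\zeta|\le r}e^{-\omega_*\omega}\,\omega_*^j\omega^k\,\frac{d^2\zeta}\pi .
\]
We have $I_{00}(0)=1-e^{-r^2}$, and $|I_{jk}(0)|\le\sqrt{l!}\;r^{j+k-l}$ for $0\le l\le j+k$.

On the integrand, $\partial_b=-\partial_\zeta$ and $\partial_{b_*}=-\partial_{\bar\zeta}$. By Green's formula, each of these derivatives of $I_{jk}$ is at most $r$ times the maximum of the integrand on $|\zeta|=r$. For $|b|,|b_*|\le r/5$ that maximum is at most $(2r)^{j+k}e^{-r^2/2}$. Apply Cauchy's estimate to the Taylor coefficients, and substitute the field maps $b_*(x),b(x)$. As $r$ is large, the resulting series $I_{jk}(x)$ obeys
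\[
|I_{jk}(x)-I_{jk}(0)|_{\{x\}}\le(2r)^{j+k}e^{-r^2/4}\le e^{-r^2/8}\,4^l\sqrt{l!}\,(2r)^{j+k-l}.
\]
Here $I_{jk}(0)$ is still the value at $b=b_*=0$. The last step uses $r^{2l}\le4^l\,l!\,e^{r^2/4}$.

For complex $t$ with $|t|\le\frac14e^{r^2/8}$ put $I^t_{jk}(x)=I_{jk}(0)+t[I_{jk}(x)-I_{jk}(0)]$. Then $|I^t_{00}(x)-1|_{\{x\}}\le\frac12$, and the ratios $e_{jk}(x)=I^t_{jk}(x)/I^t_{00}(x)$ obey \eqref{mom} of Appendix \ref{appce}. Let $E^t$ be the corresponding functional. By Lemma \ref{lemce},
\[
G(u,s,t)=\sum_x\log I^t_{00}(x)+\log E^te^{-uf_0-sf_1}
\]
is analytic, with norm at most $K$, on the polydisc
\[
|u|\le1/(K\delta),\qquad|s|\le1/(K\beta),\qquad|t|\le\tfrac14e^{r^2/8}.
\]
All three radii are large. Moreover $e^{-r^2/8}\le\beta^2$, because $r\ge\frac14\fv_0^{-\eps/2}$ and $\beta\ge\beta_0=\fv_0^{1/3+2\eps}$.

Our integral is $e^{G(1,1,1)}$. The function $G(u,0,0)$ does not depend on $\Psi$, and $\partial_sG(0,0,0)=-E^0f_1$. Cauchy's estimates give
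\[
\|G(1,1,1)-G(1,0,0)\|\le K\beta,\qquad\|G(1,1,1)-G(1,0,0)+E^0f_1\|\le K\beta(\beta+\delta).
\]
Let $\cG$ be $G(1,1,1)$ without its constant term. It is symmetric because the integral is.
\end{proof}

\subsection{Conclusion of the step}

\begin{proof}[Proof of Proposition \ref{step}]
By \eqref{expo} and Lemma \ref{lemfl}, the output is a constant times $\exp\{-\bA_{n+1}^{\bS\la}+f\}$, with $f=\cP'+\cG$. By Lemmas \ref{lemclass} and \ref{lemfl},
\[
\|f^{[p]}\|_{\bar\ka}\le CL^{-\gamma_p}\vartheta^px_p+K\beta\Big(1+\sum_{k<p}x_k\Big),\qquad\sum_{p=2,4,6}|\ell_p(f)|\bar\ka^p\le K\beta .
\]
For small $c$ and $\fv_0$, \eqref{hyp} gives $\bS\la\in\delta_1\cL_{n+1}$ and $\|f\|_{\bar\ka}\le\delta_1\beta_{n+1}\bar\ka^2$. Apply Lemma \ref{lemren} at scale $n+1$. The constant in front of $L^{-\gamma_p}\vartheta^px_p$ does not depend on $L$, so it is at most $L^{\eps/2}$ for large $L$. This proves \eqref{recx}--\eqref{recmu}. All constructions are uniformly convergent iterations or series, so the output is analytic in the input.
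\end{proof}

\section{The Flow}\label{secflow}

\subsection{The induction and the critical point}

\begin{proof}[Proof of Theorem \ref{main}, except for the bound on $\mu_c-\mu_*$]
Write $x_{p,n}=\|\cP_n^{[p]}\|_{\ka_n}$ and $x_n=\|\cP_n\|_{\ka_n}$. We construct discs
\[
\mathbb D_n=\{\mu_0:\ |\mu_0-\mu^{(n)}|<2cL^{-2n}\},\qquad\mathbb D_{n+1}\subset\mathbb D_n .
\]
The induction hypothesis is that on $\mathbb D_n$ the representation holds, analytically in $\mu_0$, with $\cP_n$ normalized, that (b) and (c) hold, and that
\begin{equation}\label{deriv}
\mu_n\big|_{\mu_0=\mu^{(n)}}=0,\qquad\Big|L^{-2n}\frac{d\mu_n}{d\mu_0}-1\Big|\le\frac Kc\sum_{j<n}\fv_j .
\end{equation}

\emph{The case $n=0$.} Take $\mu^{(0)}=0$, and apply Lemma \ref{lemren} to $\la=(0,\mu_0,0,0)$ and $f=\cR_0+\cE_0$. Since $\ell_2(f)=\ell_4(f)=0$, the parameters $\mu$ and $g$ do not change. As $\bA_0^\la$ is affine in $\la$, we get
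\begin{gather*}
|z^{(0)}|\le C\fv_0^{1-4\eps},\qquad|w_0|\le C\fv_0^{2-\eps},\\
x_{2,0}\le C\fv_0^{1-4\eps}\ka_0^2,\qquad x_{4,0}=0,\qquad x_0\le2\fv_0^\eps .
\end{gather*}

\emph{The hypotheses of the step.} By \eqref{deriv}, $|\mu_n|\le3c$ on $\mathbb D_n$. By (b) and $\ka_n\le L^{3n/2}\ka_0$,
\begin{equation}\label{gw}
|g_n|+|w_n|\ka_n^2\le3\fv_0^{1/3}\fv_n .
\end{equation}
Together with (b) and (c), this gives the first line of \eqref{hyp}. It also bounds the left side of the second line by $\fv_0^{1/3-4\eps}\ka_n$. That suffices if $r_n\ge\fv_0^{1/4}\ka_n$.

Otherwise $\eta=\eta_0$ and $L^n\le\fv_0^{-2/3}$. Then $x_n\le1$ and $\ka_n\le\fv_0^{-5/6}$. Interpolating between the two upper bounds in Definition \ref{defweights}.a gives $\ka_n\le L^{4n/5}\fv_0^{-11/30}$. So the left side is at most $\fv_0^{1/7}\le cr_n$. Thus Proposition \ref{step} applies on $\mathbb D_n$.

\emph{Part (c).} Put $y_n=x_n/(\fv_n\ka_n^4)$. The denominator grows by the factor $L^{-1}\vartheta^4$ in a step. For each $p$,
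\[
L^{-\gamma_p}\vartheta^p\le L^{-4\eps}\cdot L^{-1}\vartheta^4\qquad\text{when }L^{1/2}\le\vartheta\le L^{3/2-\eps}.
\]
So, for small $c$, \eqref{recx} gives $y_{n+1}\le L^{-3\eps}y_n+K\ka_n^{-2}$. Since $y_0\le2\fv_0^{1/3-3\eps}$ and $\ka_n^{-2}\le\fv_0^{2/3-2\eps}L^{-n}$, the first bound of (c) propagates.

Let $\eta=\eta_0$. The factor $L^{\eps/2-\gamma_p}\vartheta^p$ is at most $L^{-\eps}$ for $p=2,6,8$, and at most $L^{-\eps}\beta_{n+1}/\beta_n$ for $p=4$. While $x_n\le1$, the last term of \eqref{recx} is at most $2K\beta_n$. Since $x_{4,0}=0$ and $\beta_n$ is nondecreasing, the bounds
\[
x_{p,n}\le L^{-\eps n}x_{p,0}+4K\beta_n
\]
propagate. They imply the second bound of (c), and $x_n\le1$ for small $c$ and $\fv_0$.

\emph{Part (b).} By \eqref{recx}, $s_n=x_{2,n}/\ka_n^2$ obeys $s_{n+1}\le L^{\eps/2-2}s_n+K\fv_n$. Hence $s_n\le K\fv_0^{1-4\eps}L^{-n}$. Summing \eqref{recz} gives the bound on $z$. By \eqref{recmu},
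\begin{align*}
L^{n+1}|g_{n+1}|&\le K\fv_0\sum_{j\le n}\ka_j^{-2}\le K\fv_0^{5/3-2\eps},\\
L^{4(n+1)}|w_{n+1}|&\le|w_0|+K\sum_{j\le n}L^{4j}\fv_j\ka_j^{-4}\le K\fv_0^{2-\eps}+Kc^{-4}\fv_0^3L^n .
\end{align*}
In the last step we used $\ka_j^{-4}\le L^{-4\eta j}\ka_0^{-4}+c^{-4}\fv_j^2$ and $\eta>4/5$. This gives (b) at scale $n+1$.

\emph{The next disc.} The function $\mu_{n+1}-L^2\mu_n$ is analytic on $\mathbb D_n$ and bounded by $K\fv_n$. On the concentric disc of half the radius, its derivative is at most $K\fv_nL^{2n}/c$. By \eqref{deriv} and Rouch\'e's theorem, $\mu_{n+1}$ has exactly one zero $\mu^{(n+1)}$ in that smaller disc, and
\[
|\mu^{(n+1)}-\mu^{(n)}|\le K\fv_nL^{-2n}.
\]
So $\mathbb D_{n+1}$ lies in the smaller disc, and \eqref{deriv} holds for $n+1$. The induction is complete.

\emph{Part (a).} Define $\mu_c=\mu^{(N)}$. Then $|\mu_c-\mu^{(n)}|\le K\fv_nL^{-2n}$. So $\mathbb D_n$ contains every $\mu_0$ allowed in the theorem, and (a) follows by integrating \eqref{deriv}. For real data, each step commutes with complex conjugation of the coefficients. By uniqueness, each $\mu^{(n)}$ is then real.
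\end{proof}

\subsection{The location of the critical point}

Let $V_n^{(u)}$ be the kernel of $\cV_n^{(u)}$. Put $T_0=0$ and
\[
T_n=\frac2{|\La_n|}\int_{\cX_n^4}V_n^{(u)}(u_1,u_2,u_3,u_4)\,S_n(u_4,u_1).
\]
We use one more fact from \cite[Appendix A]{PAR2}, in the form in which it enters the proof of \cite[Corollary C.4]{PAR1}. If $L^N\ge\fv_0^{-1/2}$, $n\ge1$ and $L^n\le\fv_0^{-1/3}$, then
\begin{equation}\label{Tn}
|T_n-L^{2n}\mu_*|\le\fv_0^{1-\eps}.
\end{equation}
In the notation of those papers, $T_n=L^{2n}\mu_0-\mu_n^*$.

\begin{proof}[Proof of the bound on $\mu_c-\mu_*$]
Take $\mu_0=\mu_c$, and consider step $n$ in the notation of \S\ref{secstep}. By (a), $|\mu_n|\le\fv_0^{1-\eps}L^{-n}$. Together with the bounds on $z^{(n)}$ and $s_n$, this gives $\delta\le C\fv_0^{1-5\eps}$. Put $\beta'=\beta_n+\fv_0^{1/3-3\eps}$. By Lemma \ref{lemA}.a,b, \eqref{gw} and (c),
\[
\|U_1^{[\ge4]}-\cV_n^{(u)}\circ B_n\|_\ka\le C\beta'\beta\ka^2,\qquad\tn{\Xi_{U_1}}\le K\beta'\ka .
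\]
So $f_1$ differs by at most $K\beta'\beta R^2$ from the part $\tilde f_1$ of $\cV_n^{(u)}(B_nH\Psi+B_nJ\Omega)$ that has degree at least two in $\Omega$. The bound \eqref{mom} gives $\|E^0f\|\le K\|f\|/R^2$ for functions $f$ of this kind. So Lemma \ref{lemfl} yields
\[
\ell_2(\cG)=-\ell_2(E^0\tilde f_1)+O(K\fv_n\beta').
\]
For constant $\Psi$ we have $B_nH\Psi=L^{-3/2}\Psi$. Up to a factor $1+O(r^2e^{-r^2})$, the covariance of $B_nJ\Omega$ is $B_nC_n\fQ_nQ_nS_n$, or $C_0$ when $n=0$. The quartic has four equal single contractions. By Lemma \ref{lemH}.b,
\[
\ell_2(E^0\tilde f_1)=T_{n+1}-L^2T_n+O(K\fv_n\beta').
\]
The equation for $\ell_2$ in Lemma \ref{lemren} gives $\mu_{n+1}-L^2\mu_n=\ell_2(\cG)\,(1+O(K\fv_0^{1-\eps}))$. Hence
\[
\mu_{n+1}+T_{n+1}=L^2(\mu_n+T_n)+O\big(K\fv_n(\beta_n+\fv_0^{1/3-3\eps})\big).
\]
Since $\beta_n\le\fv_0^{1/3}L^{2n}$, summing over the steps gives
\[
|L^{-2n}(\mu_n+T_n)-\mu_c|\le K\fv_0^{4/3-3\eps}\qquad\text{for all }n\le N .
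\]
Choose $n$ with $\fv_0^{-1/4}\le L^n\le L\fv_0^{-1/4}$. By (a) and \eqref{Tn}, both $L^{-2n}|\mu_n|$ and $|L^{-2n}T_n-\mu_*|$ are at most $\fv_0^{3/2-\eps}$. The bound in (d) follows.
\end{proof}

\subsection{The potential well}

\begin{proof}[Proof of Corollary \ref{well}]
We have $n\le N$ and $L^{2n}\ge c_1L^{-2}\fv_0^{-1/3-3\eps}$. Since $(1-\eps)(\frac13+3\eps)>\frac13+2\eps$, it follows that $\ka_n=c\,\fv_n^{-1/2}$. By Theorem \ref{main}.a,
\[
\mu_n=L^{2n}(\mu_0-\mu_c)\big(1+O(\fv_0^{1/2})\big),\qquad|\mu_n|/\rv_n\le\ka_n^2/4 .
\]
Let $\cW_0(\rho)$ be the value of $\bA_n^{(0,\mu_n,0,0)}/|\La_n|$ on constant fields with $\psi_*\psi=\rho$. Then $\cW_0'=a_n(1-s)$, where $s=1+O(c)$ solves \eqref{cubic}. That equation gives
\[
\cW_0'=(\rv_n\rho-\mu_n)(1+O(c)),\qquad\cW_0''=\rv_n(1+O(c)).
\]
The parameter $z$ has no effect on constant fields. So $\cW-\cW_0$ comes from $g_n$, $w_n$ and $\cP_n$. It vanishes to second order at $\rho=0$. By Lemma \ref{lemA}.b, \eqref{gw} and Theorem \ref{main}.c, it is at most $C\fv_0^{1/3-3\eps}\fv_n\ka_n^4$ for complex $|\rho|\le\ka_n^2$. By Cauchy's estimate, on $[0,\ka_n^2/2]$,
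\[
|\cW''-\cW_0''|\le\fv_0^{1/4}\rv_n,\qquad|\cW'-\cW_0'|\le\fv_0^{1/4}\rv_n\rho .
\]
Thus $\cW''\ge\rv_n/2$, and $\cW'(0)$ has the sign of $-\mu_n$. This gives the convexity and (a). If $\mu_n>0$, then $\cW'$ vanishes at $\rho=(\mu_n/\rv_n)(1+O(\fv_0^{1/4}))$. The bound on the depth follows from $\cW''\ge\rv_n/2$.
\end{proof}

\appendix
\section{A Cluster Expansion with Gaussian Moments}\label{appce}

We work at scale $n+1$, with a field $\Omega=(\omega_*,\omega)$ on $\La_n$. For each $x\in\La_n$ and $j,k\ge0$, let $e_{jk}(x)$ be a power series in $\Psi$. Assume that $e_{00}(x)=1$ and
\begin{equation}\label{mom}
|e_{jk}(x)|_{\{x\}}\le4\cdot4^l\sqrt{l!}\,(2r)^{j+k-l}\qquad\text{for all }0\le l\le j+k .
\end{equation}
Let $E$ be the functional that is linear over power series in $\Psi$ and obeys
\[
E\prod_x\omega_*(x)^{j_x}\omega(x)^{k_x}=\prod_xe_{j_xk_x}(x).
\]
The next lemma is a variant of \cite[Theorem 3.4]{CPC}. That theorem needs $\|f\|$ to be small. Here only $\|f\|/R^2$ has to be small.

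\begin{lemma}\label{lemce}
Give $\Omega$ a weight $R\ge200r$. Let $f(\Psi,\Omega)$ be invariant under the translations of $\La_{n+1}$, with all monomials of degree at least two in $\Omega$. If $\|f\|/R^2$ is less than a small absolute constant, then
\[
Ee^{-f}=e^G\qquad\text{with}\qquad\|G\|\le CL^5\|f\|/R^2 .
\]
The series $G$ is analytic in any parameter on which $f$ and the $e_{jk}$ depend analytically.
\end{lemma}

\begin{proof}
For a monomial $M$ of $f$, let $q(M)$ be its degree in $\Omega$, and let $X(M)$ be the set of sites of its $\Omega$ factors. Mark two of these factors, as first and second. Put
\[
\varepsilon(M)=32\cdot4^{|X(M)|}\,(2r)^{q(M)-2}\,R^{-q(M)}\,|f_M|\,|M|\,e^{\fm\tau(\supp M)} .
\]
Average over the translations of $\La_{n+1}$, and use $|X(M)|\le q(M)$ and $16e^2<200$. This gives
\[
\varepsilon:=\max_x\sum_{M:\,x\in X(M)}\varepsilon(M)\,e^{2|X(M)|}\le C\|f\|/R^2 .
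\]
We assume that $\varepsilon\le1/4$.

Expand $e^{-f}$. In a finite volume the expansion converges absolutely, by \eqref{mom} with $l=0$. Group the monomials of each term according to the overlaps of the sets $X(M)$. We get $Ee^{-f}=\sum\prod_i\cK(Y_i)$, summed over families of disjoint nonempty sets $Y_i$, where
\[
\cK(Y)=\sum_{k\ge1}\frac{(-1)^k}{k!}\sum_{M_1,\dots,M_k}E\prod_{i=1}^kf_{M_i}M_i .
\]
The inner sum is over sequences for which the sets $X(M_i)$ form a connected cover of $Y$.

Let $d_y$ and $d'_y$ be the numbers of first and second marks at the site $y$. Use \eqref{mom} at $y$ with $l=d_y+d_y'$. Since $(d+d')!\le2^{d+d'}d!\,d'!$, we get
\[
|\cK(Y)|_Y\le\sum_k\frac1{k!}\sum_{M_1,\dots,M_k}\tfrac12\Big(\prod_yd_y!+\prod_yd'_y!\Big)\prod_i\varepsilon(M_i).
\]
The two terms are treated alike, so we consider the first.

Call a nonempty ordered sequence of monomials, all with their first mark at one site, a \emph{list} at that site. A list $\mathfrak l$ has weight $\varepsilon(\mathfrak l)=\prod\varepsilon(M)$ and support $X(\mathfrak l)=\bigcup X(M)$. A set of lists at distinct sites, of lengths $d_y$, arises from exactly $k!/\prod_yd_y!$ sequences $M_1,\dots,M_k$. So the factorials cancel. What remains is the sum of $\prod\varepsilon(\mathfrak l)$ over sets of lists at distinct sites whose supports form a connected cover of $Y$.

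Consider the lists of length $d$ whose support contains a given site $x$. One of the $d$ entries contains $x$. That entry determines the site of the list, and every other entry contains this site. Therefore
\[
\sum_{\mathfrak l:\,x\in X(\mathfrak l)}\varepsilon(\mathfrak l)\,e^{2|X(\mathfrak l)|}\le\sum_{d\ge1}d\,\varepsilon^d\le2\varepsilon .
\]
In a connected set of lists that covers $x$, choose a spanning tree rooted at a list containing $x$. Give each list the weight $\varepsilon(\mathfrak l)e^{|X(\mathfrak l)|}$. By induction on the depth, the sum over all descendants of a list $\mathfrak l$ is at most $e^{2\varepsilon|X(\mathfrak l)|}\le e^{|X(\mathfrak l)|}$. Hence
\[
\sum_{Y\ni x}|\cK(Y)|_Y\,e^{|Y|}\le2\varepsilon\le1 .
\]

This is the Koteck\'y--Preiss condition \cite{KP}. Under it, the logarithm of the polymer partition function is given by its cluster expansion. The sum of the absolute values of all cluster terms, computed with the activities $|\cK(Y)|_Y$, is at most $\sum_Y|\cK(Y)|_Ye^{|Y|}\le2\varepsilon|\La_n|$; see \cite[Theorem 5.4]{FV}. The polymers of a cluster overlap, so the norm of the product of their activities is at most the product of the norms. Thus $\|G\|\le2\varepsilon L^5$. The convergence is uniform, which gives the analyticity.
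\end{proof}

\end{document}
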